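\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title[Riesz Interpolation and Weak Expectations]
{A Short Proof that Riesz Interpolation Characterizes the Weak Expectation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kavruk proved that a unital C*-algebra $\cl A\subset B(H)$ has the weak
expectation property if and only if it has the $(2,3)$ tight Riesz
interpolation property in $B(H)$ at all matrix levels. We give a short proof
that constructs the weak expectation directly, from the Hahn--Banach theorem,
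weak* compactness and one explicit graph subspace. It uses no tensor products,
group C*-algebras or model theory, and it applies to every unital inclusion,
separable or not.
\end{abstract}
\maketitle

Let $\cl A\subset\cl B$ be a unital inclusion of C*-algebras, and write $x<y$
when $y-x\geq\delta 1$ for some $\delta>0$. Self-adjoint elements
$x_1,\dots,x_k$ and $y_1,\dots,y_m$ \emph{interpolate} in $\cl B$ if some
$b\in\cl B_{sa}$ satisfies
$$
x_i<b<y_j\qquad\mbox{for all } i,j.
$$
Following Kavruk \cite{Kav}, $\cl A$ has the \textbf{TR$(k,m)$-property in
$\cl B$} if all such elements of $\cl A$ that interpolate in $\cl B$ already
interpolate in $\cl A$. The property is \textbf{complete} if it holds for
$M_n(\cl A)\subset M_n(\cl B)$ for all $n$. Our purpose is to give an
elementary proof of the following result \cite[Thm.~7.4]{Kav} on Lance's weak
expectation property (WEP).

\begin{theorem}[Kavruk]\label{thm WEP}
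For a unital C*-subalgebra $\cl A\subset B(H)$ the following are equivalent:
\begin{enumerate}
\item $\cl A$ has WEP;
\item $\cl A$ has the complete TR$(2,3)$-property in $B(H)$;
\item for some $k\geq2$ and $m\geq3$, $\cl A$ has the complete
TR$(k,m)$-property in $B(H)$;
\item for all $k,m\geq1$, $\cl A$ has the complete TR$(k,m)$-property in $B(H)$.
\end{enumerate}
\end{theorem}

The same argument yields the relative version, which Kavruk obtained later
\cite{KavRWI}.

\begin{theorem}[Kavruk]\label{thm rel}
Let $\cl A\subset\cl B$ be a unital inclusion of C*-algebras. Each of the
conditions $(2)$, $(3)$, $(4)$, with $\cl B$ in place of $B(H)$, is equivalent to:
\begin{enumerate}
\item[$(1')$] the canonical inclusion $\cl A\subset\cl A^{**}$ extends to a
unital completely positive map $E:\cl B\to\cl A^{**}$.
\end{enumerate}
\end{theorem}

The hard implication is (2)$\Rightarrow$(1). The proof in \cite{Kav} turns
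interpolation into a statement about tensor products with a quotient operator
system $\bb C^5/J$, and realizes that quotient inside $C^*(\bb Z_2*\bb Z_3)$.
It then passes from the unitary generators to the whole algebra, from there to
$C^*(\bb F_\infty)$, and concludes by Kirchberg's tensor characterization of
WEP \cite{Ki}. The treatments in \cite{KavRWI} and in Kavruk's recent appendix
to \cite{DR} are also tensorial. Goldbring and Sinclair \cite[Thm.~5.5]{GS}
found a simpler proof of (1)$\Leftrightarrow$(4) for separable algebras, based
on a model-theoretic characterization of WEP; see also \cite{Lu} and \cite{Si}.
That approach interpolates between arbitrarily large families, so it leaves
aside the fixed pair $(2,3)$.

Our proof of the hard implication has two steps. By the Hahn--Banach theorem,
(2) allows us to extend any representation of $\cl A$ so that the extension
commutes with two given partitions of the identity in the commutant, of lengths
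two and three. We then apply this to a graph $G$ in a direct sum of three
Hilbert spaces. The partition of length two is $G\oplus G^\perp$, the partition
of length three is the direct sum itself, and together they encode any finite
set of projections in the commutant.

The ideas have the following sources. Extending completely positive maps while
preserving an identity between their sums is the Riesz--Arveson property of
\cite{KavRWI}, and Lemma \ref{lem HB} is a direct form of a duality used there.
Reaching the bicommutant by making an extension commute with the commutant goes
back to Lance \cite{La}. Lemma \ref{lem graph} is an elementary instance of the
fact, due to Kruglyak and Samo\u{\i}lenko \cite{KS}, that three projections of
which two are orthogonal can encode any finite family of operators. Separating
summands by distinct eigenvalues is a familiar device for generating matrix
algebras; see \cite{Sch} for a recent use. What we contribute is the
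combination, which replaces the tensorial and group-theoretic part of the proof.

Section 1 lists the textbook facts we need. Sections 2 and 3 carry out the two
steps and prove both theorems. Section 4, which is not needed for them, recovers
two companion results of \cite{Kav}: the automatic TR$(2,2)$-property and the
tensor criterion for WEP involving $\bb C^5/J$.

\section{Preliminaries}

All C*-algebras, inclusions and representations are unital, and (u)cp means
(unital) completely positive. A C*-algebra $\cl A$ has \textbf{WEP} if for each
faithful representation $\pi:\cl A\to B(K)$ there is a ucp map
$B(K)\to\pi(\cl A)''$ fixing $\pi(\cl A)$ pointwise. We use four standard facts.
The first three are \cite[Thms.~6.1, 7.4, 7.5]{Pa}; for the last see
\cite[Sec.~III.2]{Ta}.

\begin{enumerate}
\item[(a)] Associating with $\varphi:\cl A\to M_n$ the functional
$(a_{rs})\mapsto\sum_{r,s}\varphi(a_{rs})_{rs}$ is a linear bijection from the
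linear maps $\cl A\to M_n$ onto the linear functionals on $M_n(\cl A)$. It
carries the cp maps onto the positive functionals, and it visibly commutes with
restriction to subalgebras.
\item[(b)] The cp maps $\Phi:\cl B\to B(K)$ with $\Phi(1)\leq1$ form a compact
set in the point-weak* topology.
\item[(c)] (Arveson) Every ucp map $\cl A\to B(K)$ has a ucp extension to any
$\cl B\supset\cl A$.
\item[(d)] $\cl A^{**}=\pi_u(\cl A)''$ for the universal representation $\pi_u$,
and $M_n(\cl A)^{**}=M_n(\cl A^{**})$. A positive functional $f$ on a C*-algebra
has a unique normal extension $\hat f$ to the bidual, and $\hat f$ is positive.
\end{enumerate}

\section{Interpolation and Commuting Extensions}

A $(k,m)$-tuple $(f_1,\dots,f_k;g_1,\dots,g_m)$ of positive functionals, or of
cp maps, will be called \textbf{balanced} if $\sum_if_i=\sum_jg_j$. Tuples are
extended entry by entry.

\begin{lemma}\label{lem HB}
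$\cl A$ has the TR$(k,m)$-property in $\cl B$ if and only if every balanced
$(k,m)$-tuple of positive functionals on $\cl A$ extends to a balanced tuple of
positive functionals on $\cl B$.
\end{lemma}

\begin{proof}
For $\cl C=\cl A$ or $\cl B$ and $(x,y)\in\cl C_{sa}^k\times\cl C_{sa}^m$ put
$$
\rho_{\cl C}(x,y)=\inf\{t\in\bb R:\mbox{ there is } c\in\cl C_{sa}
\mbox{ with } x_i<c<y_j+t1\mbox{ for all } i,j\}.
$$
This is a real-valued sublinear functional, and $\rho_{\cl B}\leq\rho_{\cl A}$
on tuples from $\cl A$. Since $(x,y)$ interpolates in $\cl C$ exactly when
$\rho_{\cl C}(x,y)<0$, and since we may translate $y$ by scalars, the
TR$(k,m)$-property says that $\rho_{\cl B}=\rho_{\cl A}$ on such tuples.

Every real linear functional on $\cl C_{sa}^k\times\cl C_{sa}^m$ has the form
$\ell(x,y)=\sum_if_i(x_i)-\sum_jg_j(y_j)$ with $f_i,g_j$ hermitian. We claim that
\begin{equation}\label{eq dom}
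\ell\leq\rho_{\cl C}\quad\Longleftrightarrow\quad
f_i,g_j\geq0\ \mbox{ and }\ \textstyle\sum_if_i=\sum_jg_j\mbox{ is a state.}
\end{equation}
If the right side holds, with common sum $f$, then $x_i<c<y_j+t1$ gives
$\ell(x,y)\leq f(c)-f(c-t1)=t$. Conversely, let $\ell\leq\rho_{\cl C}$. As
$\rho_{\cl C}(x,y)\leq0$ whenever $x_i\leq0\leq y_j$, all $f_i$ and $g_j$ are
positive. Taking every $x_i=c+t1$ and every $y_j=c$ gives
$\sum_if_i(c+t1)-\sum_jg_j(c)\leq t$ for all $c\in\cl C_{sa}$ and $t\in\bb R$.
This forces $\sum_if_i=\sum_jg_j$ and $\sum_if_i(1)=1$.

Suppose the TR$(k,m)$-property holds. After scaling, a nonzero balanced tuple on
$\cl A$ gives a functional $\ell\leq\rho_{\cl A}=\rho_{\cl B}$. By
\eqref{eq dom}, a Hahn--Banach extension of $\ell$ dominated by $\rho_{\cl B}$
is the required tuple on $\cl B$. Conversely, suppose balanced tuples extend.
Given $(x,y)$ from $\cl A$, choose by Hahn--Banach an $\ell\leq\rho_{\cl A}$
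with $\ell(x,y)=\rho_{\cl A}(x,y)$. By \eqref{eq dom} it has an extension
dominated by $\rho_{\cl B}$, so $\rho_{\cl A}(x,y)\leq\rho_{\cl B}(x,y)$.
\end{proof}

\begin{lemma}\label{lem commute}
Suppose $\cl A$ has the complete TR$(k,m)$-property in $\cl B$. Let
$\pi:\cl A\to B(K)$ be a representation, and let $p_1,\dots,p_k,q_1,\dots,q_m$
be projections in $\pi(\cl A)'$ with $\sum_ip_i=\sum_jq_j=1$. Then $\pi$ has a
ucp extension $\Phi:\cl B\to B(K)$ whose range commutes with all $p_i$ and $q_j$.
\end{lemma}

\begin{proof}
The cp maps $p_i\pi(\cdot)$ and $q_j\pi(\cdot)$ form a balanced tuple. So do
their compressions by any projection $R\in B(K)$ of finite rank $n$. By (a) and
Lemma \ref{lem HB}, applied to $M_n(\cl A)\subset M_n(\cl B)$, the compressions
extend to a balanced tuple of cp maps $\cl B\to RB(K)R$. Let $R$ increase to $1$
and take a cluster point, using (b). We obtain cp maps
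$\Phi_i,\Psi_j:\cl B\to B(K)$ extending $p_i\pi(\cdot)$ and $q_j\pi(\cdot)$, with
$$
\Phi:=\sum_i\Phi_i=\sum_j\Psi_j .
$$
Then $\Phi$ is a ucp extension of $\pi$. For $0\leq b\leq1$ we have
$0\leq\Phi_i(b)\leq\Phi_i(1)=p_i$, whence $\Phi_i(b)=p_i\Phi_i(b)p_i$. The $p_i$
are mutually orthogonal, so $\Phi(b)$ commutes with each of them. The same
argument applies to the $q_j$, and such elements $b$ span $\cl B$.
\end{proof}

\section{Construction of the Weak Expectation}

Given closed subspaces $K_1,\dots,K_n$ of a Hilbert space $K$, form the external
direct sum $L=K_1\oplus\cdots\oplus K_n$. Define $h:L\to L$ and $s:L\to K$ by
$$
h(\xi_1,\dots,\xi_n)=(\xi_1,2\xi_2,\dots,n\xi_n),\qquad
s(\xi_1,\dots,\xi_n)=\xi_1+\cdots+\xi_n,
$$
and consider their joint graph, the closed subspace
$$
G=\{(\xi,h\xi,s\xi):\xi\in L\}\subset L\oplus L\oplus K.
$$

\begin{lemma}\label{lem graph}
If a self-adjoint operator $T_1\oplus T_2\oplus T_3$ on $L\oplus L\oplus K$
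leaves $G$ invariant, then $T_3$ leaves every $K_r$ invariant.
\end{lemma}

\begin{proof}
Invariance of $G$ means that $T_2h=hT_1$ and $T_3s=sT_1$. The adjoint of the
first equation is $hT_2=T_1h$, so
$$
T_1h^2=hT_2h=h^2T_1 .
$$
Thus $T_1$ preserves $\ker(h^2-r^2)$, which is the $r$th summand of $L$. As $s$
maps this summand onto $K_r$, the second equation gives $T_3K_r\subset K_r$.
\end{proof}

\begin{proposition}\label{prop main}
If $\cl A$ has the complete TR$(2,3)$-property in $\cl B$, then every
representation $\pi:\cl A\to B(K)$ extends to a ucp map $\cl B\to\pi(\cl A)''$.
\end{proposition}

\begin{proof}
Take projections $e_1,\dots,e_n\in\pi(\cl A)'$, put $K_r=e_rK$, and form
$L,h,s,G$ as above. Let $\sigma$ be the representation $\bigoplus_r\pi|_{K_r}$
on $L$. Since $h\sigma(a)=\sigma(a)h$ and $s\sigma(a)=\pi(a)s$, the subspace $G$
is invariant under the representation $\sigma\oplus\sigma\oplus\pi$. The
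commutant of this representation therefore contains the two projections onto
$G$ and $G^\perp$. It also contains the three projections onto the summands of
$L\oplus L\oplus K$.

By Lemma \ref{lem commute}, $\sigma\oplus\sigma\oplus\pi$ has a ucp extension to
$\cl B$ whose range commutes with these five projections. In other words, the
extension has the form $\Phi_1\oplus\Phi_2\oplus\Phi_3$ and its range leaves $G$
invariant. Here $\Phi_3$ is a ucp extension of $\pi$. For $b\in\cl B_{sa}$,
Lemma \ref{lem graph} shows that the self-adjoint operator $\Phi_3(b)$ leaves
each $K_r$ invariant. Hence the range of $\Phi_3$ commutes with $e_1,\dots,e_n$.

For a projection $e\in\pi(\cl A)'$, the ucp extensions of $\pi$ whose range
commutes with $e$ form a closed subset of the compact set in (b). We have shown
that any finitely many of these subsets intersect, so some $\Phi$ lies in all of
them. The von Neumann algebra $\pi(\cl A)'$ is the closed span of its
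projections, and therefore $\Phi(\cl B)\subset\pi(\cl A)''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rel}]
(4)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(2) follows by repeating
elements in the lists $x_i$ and $y_j$. For (2)$\Rightarrow(1')$ apply
Proposition \ref{prop main} to $\pi_u$. Finally, assume $(1')$. The assignment
$f\mapsto\hat f\circ(\mathrm{id}_{M_n}\otimes E)$ extends positive functionals
on $M_n(\cl A)$ to positive functionals on $M_n(\cl B)$. It is additive, so it
preserves balanced tuples, and Lemma \ref{lem HB} gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm WEP}]
By Theorem \ref{thm rel} with $\cl B=B(H)$, it is enough to prove
(1)$\Rightarrow(1')$ and (2)$\Rightarrow$(1). Assume (1). Use (c) to extend
$\pi_u:\cl A\to B(K_u)$ to a ucp map $B(H)\to B(K_u)$, and follow it by the map
$B(K_u)\to\cl A^{**}$ that WEP provides. This gives $(1')$. Now assume (2), and
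let $\pi:\cl A\to B(K)$ be faithful. Extend $\pi^{-1}:\pi(\cl A)\to\cl A$ to a
ucp map $B(K)\to B(H)$, and follow it by the map $B(H)\to\pi(\cl A)''$ of
Proposition \ref{prop main}. The composition fixes $\pi(\cl A)$, so $\cl A$ has
WEP.
\end{proof}

\begin{remark}
The multiplication of $\cl B$ was never used, and (a)--(c) hold for operator
systems. So in Theorem \ref{thm rel} one may take for $\cl B$ any operator
system containing $\cl A$ as an operator subsystem. Likewise, in Theorem
\ref{thm WEP} the inclusion $\cl A\subset B(H)$ may be any unital complete order
embedding.
\end{remark}

\section{Further Consequences}

\subsection{The pair $(2,2)$} The next result, from \cite{Kav} and
\cite{KavRWI}, shows that $(2,3)$ cannot be lowered to $(2,2)$. As in
\cite{Kav}, the reasons are a $2\times2$ dilation and the amenability of
dihedral groups.

\begin{proposition}
Every $\cl A$ has the complete TR$(2,2)$-property in every $\cl B\supset\cl A$.
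\end{proposition}

\begin{proof}
As the inclusion is arbitrary, it suffices to treat the first matrix level. Let
$(f_1,f_2;g_1,g_2)$ be a balanced tuple of positive functionals on $\cl A$, and
let $(\pi,K,\xi)$ be the GNS triple of their common sum. There are positive
contractions $c,d\in\pi(\cl A)'$ with $f_1=\langle\pi(\cdot)c\xi,\xi\rangle$ and
$g_1=\langle\pi(\cdot)d\xi,\xi\rangle$. The projections
$$
p=\begin{pmatrix}c&\sqrt{c-c^2}\\ \sqrt{c-c^2}&1-c\end{pmatrix},\qquad
q=\begin{pmatrix}d&\sqrt{d-d^2}\\ \sqrt{d-d^2}&1-d\end{pmatrix}
$$
commute with $\pi\oplus\pi$. The group generated by $2p-1$ and $2q-1$ is a
quotient of the infinite dihedral group, hence amenable. It acts by conjugation
on the nonempty compact convex set of ucp extensions of $\pi\oplus\pi$ to
$\cl B$, so it has a fixed point $\Phi$. The range of $\Phi$ commutes with $p$
and $q$. With $\eta=(\xi,0)$, the functionals
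$\langle\Phi(\cdot)e\eta,\eta\rangle$ for $e=p,\,1-p,\,q,\,1-q$ are thus
positive, and they form a balanced extension of the given tuple. Apply Lemma
\ref{lem HB}.
\end{proof}

\subsection{The tensor criterion} Let $\cl W=\bb C^5/J$, where $J$ is spanned by
$(1,1,-1,-1,-1)$. We recall the definitions involved; see \cite{KPTT} and
\cite[Secs.~1, 2]{Kav}. A matrix $Y\in M_l(\cl W)$ is positive if, for each
$\varepsilon>0$, $Y+\varepsilon1$ lifts to a positive element of $M_l(\bb C^5)$.
The minimal tensor product is the spatial one. An element
$u\in M_n(\cl A\otimes_{max}\cl W)$ is strictly positive exactly when
\begin{equation}\label{eq max}
u=\delta1+\alpha^*(X\otimes Y)\alpha
\end{equation}
for some $\delta>0$, some positive matrices $X$ over $\cl A$ and $Y$ over
$\cl W$, and some scalar matrix $\alpha$. The two positivity criteria in the
following proof are those of \cite[Sec.~6]{Kav}; we check them from the
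definitions.

\begin{corollary}[Kavruk]
$\cl A$ has WEP if and only if
$\cl A\otimes_{min}\cl W=\cl A\otimes_{max}\cl W$.
\end{corollary}

\begin{proof}
Let $\cl A\subset B(H)$. Any $x_1,x_2,y_1,y_2,y_3\in M_n(\cl A)_{sa}$ determine
a self-adjoint $u\in M_n(\cl A\otimes\cl W)$, namely the image of
$(-x_1,-x_2,y_1,y_2,y_3)\in M_n(\cl A\otimes\bb C^5)$, and every self-adjoint
$u$ arises in this way. For $\cl C=\cl A$ or $B(H)$, the self-adjoint lifts of
$u$ to $M_n(\cl C\otimes\bb C^5)$ are
$$
(c-x_1,\;c-x_2,\;y_1-c,\;y_2-c,\;y_3-c),\qquad c\in M_n(\cl C)_{sa}.
$$
So $u$ has a strictly positive lift over $\cl C$ exactly when $(x,y)$
interpolates in $M_n(\cl C)$. We claim that
\begin{enumerate}
\item[(i)] $u>0$ for $max$ if and only if $(x,y)$ interpolates in $M_n(\cl A)$;
\item[(ii)] $u>0$ for $min$ if and only if $(x,y)$ interpolates in $M_n(B(H))$.
\end{enumerate}
Both ``if'' parts hold because a strictly positive lift expresses $u$ as
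$\delta1$ plus a sum of five tensor products of positive elements.

Suppose $u$ has the form \eqref{eq max}, and let $Y_\varepsilon$ be a positive
lift of $Y+\varepsilon1$. Then
$\delta1+\alpha^*(X\otimes Y_\varepsilon)\alpha-\varepsilon\alpha^*(X\otimes1)\alpha$
is a lift of $u$ over $\cl A$, and it is strictly positive for small
$\varepsilon$. This proves (i).

Suppose $u\geq2\delta1$ for $min$, with $\delta>0$, and let $R$ be a projection
of finite rank $l$ on $H^n$. Compressing $u$ by $R$ gives an element of
$M_l(\cl W)$ that dominates $2\delta1$, and so has a lift that dominates
$\delta1$. That is, some $c_R\in RM_n(B(H))R$ satisfies
$$
R(x_i+\delta1)R\leq c_R\leq R(y_j-\delta1)R\qquad\mbox{for all } i,j.
$$
The net $(c_R)$ is bounded, and any weak* cluster point $c$ satisfies
$x_i+\delta1\leq c\leq y_j-\delta1$. This proves (ii).

The strictly positive elements determine the cones of an operator system. By
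(i) and (ii), the two tensor products therefore agree exactly when $\cl A$ has
the complete TR$(2,3)$-property in $B(H)$. Now apply Theorem \ref{thm WEP}.
\end{proof}

\end{document}
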